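# Strong stability of explicit Runge–Kutta methods for nonlinear problems: a characterization and the sharp order barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of $u'=f(t,u)$ have nonincreasing norm when $\langle u,f(t,u)\rangle\le0$. We determine which explicit Runge–Kutta methods inherit this property for every Lipschitz $f$ under a step restriction $h\,\mathrm{Lip}(f)\le\lambda$. Such a guarantee was previously known only at order one. We give a necessary and sufficient algebraic condition and deduce that a method of order $p$ with $s$ stages exists if and only if $p\le4$ and $s\ge2p$. An eight-stage fourth-order method works with $\lambda=1/9$. Every order is attainable if $f$ conserves the norm, or if $f$ is autonomous and the step restriction may depend on the starting value.

## 1. Introduction

Let $H$ be a real Hilbert space. A field $f:\mathbb R\times H\to H$ is *semibounded* if $\langle u,f(t,u)\rangle\le0$ for all $t,u$, and *conservative* if equality always holds. "$L$-Lipschitz" refers only to the variable $u$.

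An explicit Runge–Kutta method consists of a strictly lower triangular $A\in\mathbb R^{s\times s}$ and a vector $b\in\mathbb R^s$. With $c=A\mathbf 1$, one step is

$$
U_i=u+\sum_j a_{ij}k_j,\qquad k_i=hf(t+c_ih,U_i),\qquad u_+=u+\sum_i b_ik_i .
$$

"Order $p$" means classical order at least $p$.

**Definition.** The method is *strongly stable* if there is $\lambda>0$, depending only on the method, such that $\|u_+\|\le\|u\|$ for every $H$, every autonomous semibounded $L$-Lipschitz $f$, every $u$, and every $h>0$ with $hL\le\lambda$.

For energy-stable discretizations of hyperbolic equations, $hL\le\lambda$ plays the role of the usual CFL condition. The question is whether explicit methods of high order can be strongly stable.

### Previous results

Algebraically stable methods have the required property for all $h$, but they are implicit [3, 4]. Explicit methods have been studied extensively for linear time-independent $f$ [1, 15, 16] and for coercive $f$ [9]. Relaxation [11] enforces the energy inequality by making the weights depend on the solution. For ordinary explicit methods and general semibounded fields, the best results we know are the following.

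* **Ranocha [13]** constructed strongly stable methods of **order one**. He showed that no strong stability preserving (SSP) method of order at least two with at most three stages is strongly stable. He also excluded several SSP methods with more stages.
* **Ranocha and Ketcheson [14]** studied the weaker notion of *conditional energy stability*, in which the step restriction may depend on $f$ and $u$. Using series expansions for analytic autonomous $f$, they constructed examples of **orders two and three**.
* For linear time-dependent problems, [14] proves that a method with an unrepeated quadrature node cannot be stable, and conjectures that this hypothesis is needed. As evidence it gives a four-stage method that is conditionally stable when the operators are skew-symmetric and commute.

These results leave open whether any explicit method of order two or more is strongly stable. They also leave open whether any is stable for all linear time-dependent semibounded problems.

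### New results

Put $B=\operatorname{diag}(b)$ and

$$M=BA+A^{\mathsf T}B-bb^{\mathsf T}.$$

For a partition of $\{1,\dots,s\}$, let $W\subset\mathbb R^s$ be the space of vectors that are constant on each block. Call the partition **admissible** if

* **(P1)** $w^{\mathsf T}Mw\ge0$ for every $w\in W$;
* **(P2)** if $w\in W$ and $w^{\mathsf T}Mw=0$, then $Mw=0$ and $Aw\in W$.

Following [10], a method is *reducible* if $AW\subset W$ for some partition other than the partition into singletons. The stages in each block then coincide and can be merged by summing the corresponding columns of $A$ and entries of $b$. Ordering the blocks by their least elements keeps the method explicit. Thus every explicit method is equivalent to an irreducible one with no more stages.

**Theorem 1 (characterization).** *For an irreducible explicit method the following are equivalent.*

*(a) The method is strongly stable.*

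*(b) For every autonomous semibounded $1$-Lipschitz $f\in C^\infty(\mathbb R^2,\mathbb R^2)$, there is at least one $h>0$ such that $\|u_+\|\le\|u\|$ for all $u$.*

*(c) All $b_i\ge0$, and there is an admissible partition.*

*The same equivalence holds for conservative fields, with the condition $b_i\ge0$ deleted. In both cases, (c)$\Rightarrow$(a) does not need irreducibility. For methods of order two it also holds for time-dependent $f$, with no regularity in $t$.*

**Theorem 2 (orders and stages).**

*(i) A strongly stable explicit method of order $p\ge1$ with $s$ stages exists if and only if $p\le4$ and $s\ge2p$.*

*(ii) The following method has order four. It satisfies $\|u_+\|\le\|u\|$ for every semibounded $L$-Lipschitz $f(t,u)$ whenever $hL\le1/9$.*

$$
\begin{array}{c|cccccccc}
0&\\
\frac12&\frac12\\
\frac12&0&\frac12\\
1&0&0&1\\
0&\frac12&-1&0&\frac12\\
\frac12&-\frac12&-\frac14&\frac34&0&\frac12\\
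\frac12&0&\frac34&-\frac14&-\frac12&0&\frac12\\
1&\frac12&0&-1&\frac12&0&0&1\\ \hline
&\frac1{12}&\frac16&\frac16&\frac1{12}&\frac1{12}&\frac16&\frac16&\frac1{12}
\end{array}
\tag{1}
$$

*(iii) No explicit method of order two with all $a_{ij}\ge0$ is strongly stable, even for conservative fields.*

SSP methods have nonnegative coefficients [12], so (iii) extends Ranocha's negative result to any number of stages. Part (ii) proves the conjecture of [14] mentioned above. We also show that their four-stage method is strongly stable.

By Theorem 1(b), the barrier has a strong form. For each explicit method of order five, there is a single smooth, Lipschitz, semibounded planar field for which every step size increases the norm of some starting value.

The barrier disappears under either of two weakenings.

**Theorem 3 (conservative fields).** *For every $p\ge2$ there are $\lambda_p>0$ and an explicit method of order $p$ with $4(p-1)(2p-1)$ stages such that $\|u_+\|\le\|u\|$ for every conservative $L$-Lipschitz $f(t,u)$ whenever $hL\le\lambda_p$.*

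**Theorem 4 (conditional energy stability).** *For every $p\ge1$ there is an explicit method of order $p$ with $8p^2$ stages with the following property. For every autonomous, locally Lipschitz, semibounded $f$ and every $u$, there is $h_0>0$ such that $\|u_+\|\le\|u\|$ for $0<h\le h_0$.*

### The idea

Our argument resembles the mechanism that Gopalakrishnan and Sun [5, §4] used for linear problems on spacetime tents. They first expose the dissipation by discrete integration by parts. They then split the remaining terms into a polynomial part, which drops out, and a remainder generated by jumps. The remainder is bounded by the step size times the dissipation and is absorbed.

Here the jumps are differences between slopes in the same block, and the matrix $M$ is the defect in discrete integration by parts:

$$
w^{\mathsf T}Mv=w^{\mathsf T}B(Av)+(Aw)^{\mathsf T}Bv-(b^{\mathsf T}w)(b^{\mathsf T}v).
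$$

Condition (P2) says that the undissipated components integrate by parts exactly and create no jumps. Theorem 1 shows that every strongly stable explicit method works by this mechanism.

## 2. Sufficiency in Theorem 1

Real matrices act on $H^s$ in the natural way. For $x\in H^s$ write $|x|^2=\sum_i\|x_i\|^2$ and $M[x]=\sum_{i,j}m_{ij}\langle x_i,x_j\rangle$. Inequalities between quadratic forms on $\mathbb R^s$ carry over to $H^s$ by expansion in an orthonormal basis.

Expanding $\|u_+\|^2$ and substituting $u=U_i-\sum_ja_{ij}k_j$ gives the classical identity [3, 4], valid also for implicit methods:

$$
\|u_+\|^2-\|u\|^2=2\sum_i b_i\langle U_i,k_i\rangle-M[k].
\tag{2}
$$

The sum is nonpositive if $f$ is semibounded and $b\ge0$. It vanishes if $f$ is conservative. It therefore suffices to prove $M[k]\ge0$.

Fix an admissible partition and put $V=W\cap\ker M$. By (P1) and (P2), $AV\subset W$, and there is $\mu>0$ with $w^{\mathsf T}Mw\ge\mu|w|^2$ on $W\cap V^\perp$. Decompose

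$$k=v+w+z\quad\text{according to}\quad \mathbb R^s=V\oplus(W\cap V^\perp)\oplus W^\perp .$$

If $f$ is autonomous, then

$$
\|k_i-k_j\|\le hL\,\|U_i-U_j\|\qquad\text{for } i,j \text{ in the same block.}
\tag{3}
$$

If the method has order two, then $\mathbf 1^{\mathsf T}M\mathbf 1=2b^{\mathsf T}c-1=0$, so (P2) gives

$$
M\mathbf 1=0,\qquad c\in W.
\tag{4}
$$

Stages in the same block are then evaluated at the same time, so (3) also holds for time-dependent $f$.

Let $\Pi$ be the orthogonal projector onto $W$, which averages over blocks. For every $x\in H^s$,

$$
|(I-\Pi)x|^2=\sum_{\text{blocks }J}\frac1{2|J|}\sum_{i,j\in J}\|x_i-x_j\|^2 .
$$

Hence (3) gives $|z|\le hL\,|(I-\Pi)U|$. Since $\mathbf 1\in W$ and $AV\subset W$, we have $(I-\Pi)U=(I-\Pi)A(w+z)$. With $\theta=hL\|A\|$, this yields $|z|\le\theta(|w|+|z|)$. For $\theta\le\frac12$ it follows that

$$|z|\le2\theta|w|\le|w|.$$

Finally, $Mv=0$, so

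$$
M[k]=M[w+z]\ge\mu|w|^2-\|M\|\,(2|w||z|+|z|^2)\ge(\mu-6\theta\|M\|)\,|w|^2 .
$$

This is nonnegative once $hL$ is below a constant depending only on the method. Thus (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is immediate. ∎

## 3. Necessity in Theorem 1

Assume (b). As in the theory of B-stability [3, 10], we build test fields with prescribed slopes. Here the slopes must also respect a Lipschitz bound. For the conservative version, read "conservative" for "semibounded" and take $\psi=0$ below.

### Step 1. A step size that works for all test fields

Call $(f,u,h)$ a *violation* if $f\in C_c^\infty(\mathbb R^2\setminus\{0\},\mathbb R^2)$ is semibounded and $1$-Lipschitz, all stage values are nonzero, and $\|u_+\|>\|u\|$.

Suppose that a violation exists for every $h>0$. Each one persists for nearby $h$. Hence there are pairs $(f_n,u_n)$ and compact intervals $J_n$ covering $(0,\infty)$ such that $(f_n,u_n,h)$ is a violation for all $h\in J_n$. The support of $f_n$ and the stage values for all $h\in J_n$ lie in a compact annulus about the origin.

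Replacing $(f_n,u_n)$ by $(r_nf_n(\cdot/r_n),r_nu_n)$ preserves these violations and dilates the annulus by $r_n$. Choose the $r_n$ so that the annuli are disjoint and tend to infinity. Then $\sum_nf_n$ is smooth, semibounded and $1$-Lipschitz, and it contradicts (b).

So there is $\lambda>0$ such that no violation has $h=\lambda$. Rescaling time gives:

> $(*)$ If $h=1$ and $f\in C_c^\infty(\mathbb R^2\setminus\{0\},\mathbb R^2)$ is semibounded and $\lambda$-Lipschitz, then every step with nonzero stage values satisfies $\|u_+\|\le\|u\|$.

### Step 2. Realizable slopes

Let $\mathcal K$ be the set of $k\in\mathbb R^s$ such that, for every pair $i,j$,

$$
k_i=k_j\qquad\text{or}\qquad|k_i-k_j|<\lambda\,|(Ak)_i-(Ak)_j|.
\tag{5}
$$

Note that $0\in\mathcal K$. Fix $k\in\mathcal K$ and put $y_i=(Ak)_i$. By (5) there is $g\in C_c^\infty(\mathbb R)$ with $g(y_i)=k_i$ and $\operatorname{Lip}g<\lambda$. To obtain it, mollify a compactly supported piecewise linear interpolant that is constant near each $y_i$ and has slopes of modulus less than $\lambda$.

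Let $0\le\psi\in C_c^\infty(\mathbb R)$ satisfy $\operatorname{Lip}g+\operatorname{Lip}\psi<\lambda$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $(1,0)$, and supported in the disc of radius $\frac12$ about that point. Define

$$
f_R(x,y)=\chi\Big(\frac xR,\frac yR\Big)\Big(-\frac{y\,g(y)}x-\psi(y),\ g(y)\Big).
$$

Then $\langle(x,y),f_R\rangle=-\chi\,x\,\psi(y)\le0$. Also $\operatorname{Lip}f_R\le\operatorname{Lip}g+\operatorname{Lip}\psi+O(R^{-1})$, which is less than $\lambda$ for large $R$.

Take one step with $h=1$ from $u=(R,0)$. By induction on $i$, for large $R$ the $i$th stage value is $(R+O(1),\,y_i)$ and the $i$th slope is $(-\psi(y_i)+O(R^{-1}),\,k_i)$. By (2), the change in squared norm is

$$-2R\sum_i b_i\psi(y_i)+O(1).$$

When $\psi=0$, it is $-k^{\mathsf T}Mk+O(R^{-2})$. Letting $R\to\infty$ in $(*)$ gives

$$
k^{\mathsf T}Mk\ge0,\qquad\sum_i b_i\,\psi\big((Ak)_i\big)\ge0\qquad(k\in\mathcal K).
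\tag{6}
$$

### Step 3. Perturbations

For $k\in\mathcal K$, partition the indices into the level sets of $i\mapsto(Ak)_i$. Let $\nu(k)$ be the number of blocks, and let $W_k$ be the space of vectors constant on the blocks.

**Lemma 5.** *Let $k\in\mathcal K$ and $z\in\mathcal K\cup W_k$. For all sufficiently small $\varepsilon\ne0$, of either sign, $k+\varepsilon z\in\mathcal K$. Moreover $\nu(k+\varepsilon z)>\nu(k)$ unless $Az\in W_k$.*

*Proof.* If $(Ak)_i\ne(Ak)_j$, the strict inequality in (5) holds for $k$ and survives small perturbations. If $(Ak)_i=(Ak)_j$, then $k_i=k_j$. Condition (5) for $k+\varepsilon z$ at this pair then reduces to (5) for $z$, which holds by hypothesis.

For small $\varepsilon\ne0$, the level sets of $Ak+\varepsilon Az$ form the common refinement of those of $Ak$ and of $Az$. This gives the last claim. ∎

### Step 4. The weights and the partition

Choose $k^\circ\in\mathcal K$ maximizing $\nu$. Lemma 5 gives $AW_{k^\circ}\subset W_{k^\circ}$. By irreducibility, the numbers $(Ak^\circ)_i$ are distinct, so $W_{k^\circ}=\mathbb R^s$. Lemma 5 then shows that $\mathcal K$ spans $\mathbb R^s$. In the semibounded case, taking $\psi$ in (6) to be a small bump at $(Ak^\circ)_i$ gives $b_i\ge0$.

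Let $\mathcal N=\{k\in\mathcal K:k^{\mathsf T}Mk=0\}$, which contains $0$. For $k\in\mathcal N$ and $z\in\mathcal K$, Lemma 5 and (6) give

$$2\varepsilon\,z^{\mathsf T}Mk+\varepsilon^2z^{\mathsf T}Mz\ge0$$

for small $\varepsilon$ of both signs. So $z^{\mathsf T}Mk=0$. Since $\mathcal K$ spans $\mathbb R^s$, we obtain $\mathcal N\subset\ker M$.

Now choose $k\in\mathcal N$ maximizing $\nu$ over $\mathcal N$, and put $W=W_k$. For $w\in W$ and small $\varepsilon\ne0$,

$$\varepsilon^2\,w^{\mathsf T}Mw=(k+\varepsilon w)^{\mathsf T}M(k+\varepsilon w)\ge0 .$$

This is (P1). If $w^{\mathsf T}Mw=0$, then $k+\varepsilon w\in\mathcal N\subset\ker M$, so $Mw=0$. Maximality of $\nu(k)$ and Lemma 5 give $Aw\in W$. This is (P2), and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Products of vectors in $\mathbb R^s$ are taken componentwise. We use the standard order conditions [7, §II.2].

In §§4.1–4.3 we may assume that the method is irreducible, because merging stages preserves the numerical solution and the property $A\ge0$. We fix an admissible partition given by Theorem 1. Since $m_{jj}=-b_j^2$, conditions (P1) and (P2) imply:

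$$
\text{if }\{j\}\text{ is a block, then}\quad b_j=0,\quad Me_j=0,\quad Ae_j\in W.
\tag{7}
$$

### 4.1. The order barrier

Suppose that the method is strongly stable and has order four. Then $b\ge0$ and (4) holds. Moreover

$$c^{\mathsf T}Mc=2b^{\mathsf T}(c\,Ac)-(b^{\mathsf T}c)^2=\tfrac28-\tfrac14=0 .$$

By (P2), $Mc=0$ and $d:=Ac-c^2/2\in W$. The $j$th component of $M(\mathbf 1-c)=0$ reads

$$
\sum_{i>j}b_i(1-c_i)a_{ij}=b_j\Big(\frac{(1-c_j)^2}2+d_j\Big).
\tag{8}
$$

Since $\sum_ib_i(1-c_i)=\frac12$, there is a largest index $m$ with $b_m(1-c_m)\ne0$. At $j=m$ the left side of (8) vanishes, so

$$
b_m>0,\qquad c_m\ne1,\qquad d_m=-\tfrac12(1-c_m)^2\ne0 .
\tag{9}
$$

If the method had order five, the classical stage-order computation (see [12]) would give

$$
\sum_ib_id_i^2=b^{\mathsf T}(Ac)^2-b^{\mathsf T}(c^2Ac)+\tfrac14b^{\mathsf T}c^4=\tfrac1{20}-\tfrac1{10}+\tfrac1{20}=0 .
$$

This contradicts (9) and $b\ge0$. Hence $p\le4$.

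### 4.2. The bound $s\ge2p$

Call a block *heavy* if it contains an index with positive weight. By (7), every heavy block has at least two elements.

**Order one.** There is a heavy block, so $s\ge2$.

**Order two.** By (4), $c$ is constant on each block. Let $\ell$ be the largest index with $b_\ell>0$. Then $0=(M\mathbf 1)_\ell=b_\ell(c_\ell-1)$, so $c_\ell=1$. Since $b^{\mathsf T}c=\frac12$, there is a second heavy block. Thus $s\ge4$.

**Order three.** Suppose $s\le5$. Then there are exactly two heavy blocks, with nodes $1$ and $\rho$. Exactness of the quadrature gives $\int_0^1(t-1)(t-\rho)\,dt=0$, so $\rho=\frac13$.

Since $c_1=0$, we must have $s=5$, with $\{1\}$ a block and stages $2,\dots,5$ in the heavy blocks. By (7), $b_1=0$ and $b_ia_{i1}=(Me_1)_i=0$ for all $i$. Also $Ae_1\in W$. Therefore $a_{i1}=0$ throughout both heavy blocks. This gives $c_2=a_{21}=0$, a contradiction. Thus $s\ge6$.

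**Order four.** Equation (8) at $j=\ell$ gives $d_\ell=0$. The blocks of $\ell$ and $m$ are heavy and distinct. Suppose there is at most one other heavy block. Let $\rho$ be its node, or put $\rho=c_m$ if there is none.

The order conditions give $b^{\mathsf T}d=b^{\mathsf T}(cd)=0$, hence $\sum_ib_id_i(c_i-\rho)=0$. Since $c,d\in W$, only the block of $m$ can contribute to this sum. By (9), $\rho=c_m$. All positive weights therefore sit at the nodes $1$ and $c_m$, and

$$0=\sum_ib_i(1-c_i)(c_i-c_m)^2=\int_0^1(1-t)(t-c_m)^2\,dt>0 .$$

This contradiction shows that there are at least four heavy blocks. Thus $s\ge8$.

### 4.3. Nonnegative coefficients

Suppose that $A\ge0$ and that the method has order two and an admissible partition. We show by induction on $j$ that $\{j\}$ is a block.

Assume this for all smaller indices, and let $i$ lie in the block of $j$. By (7), $a_{il}=a_{jl}$ for $l<j$. By (4), $c_i=c_j$. Hence $\sum_{l\ge j}a_{il}=0$, and nonnegativity shows that rows $i$ and $j$ of $A$ coincide. Irreducibility forces $i=j$.

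All blocks are thus singletons, and (7) gives $b=0$, a contradiction. This proves (iii).

### 4.4. Methods of orders one to three

For order one, take $a_{21}=1$ and $b=(0,1)$. Then $\mathbf 1^{\mathsf T}M\mathbf 1=1$, so the one-block partition is admissible. Existence at this order is due to [13].

For orders two and three, take

$$
\begin{array}{c|cccc}
0&\\ 1&1\\ 0&1&-1\\ 1&-1&1&1\\ \hline
&\frac14&\frac14&\frac14&\frac14
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
0&\\ \frac12&\frac12\\ 1&-1&2\\ 0&1&-2&1\\
\frac12&-\frac12&1&-\frac12&\frac12\\ 1&1&-2&1&-1&2\\ \hline
&\frac1{12}&\frac13&\frac1{12}&\frac1{12}&\frac13&\frac1{12}
\end{array}
$$

The first is the method of [14]. Their quadratures are the trapezoidal rule and Simpson's rule. Both satisfy $A^{\mathsf T}b=b(\mathbf 1-c)$, which is $M\mathbf 1=0$. For the second method this gives $b^{\mathsf T}Ac=\frac12-\frac13=\frac16$. The orders are therefore two and three.

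Partition the stages by their nodes. For $w=(\alpha,\beta,\alpha,\beta)$ and $w=(\alpha,\beta,\gamma,\alpha,\beta,\gamma)$ respectively,

$$
w^{\mathsf T}Mw=\tfrac14(\beta-\alpha)^2,\qquad
w^{\mathsf T}Mw=\tfrac1{12}(\gamma-\alpha)^2+\tfrac1{18}(\alpha-2\beta+\gamma)^2 .
$$

These forms vanish only on multiples of $\mathbf 1$, and $A\mathbf 1=c\in W$. Both partitions are admissible, so both methods are strongly stable.

### 4.5. The method of order four

The quadrature of (1) is Simpson's rule, and

$$Ac=(0,0,\tfrac14,\tfrac12,0,\tfrac14,0,\tfrac12),\qquad A^{\mathsf T}b=b(\mathbf 1-c).$$

Hence $b^{\mathsf T}Ac=\frac16$, $b^{\mathsf T}(c\,Ac)=\frac18$, $b^{\mathsf T}Ac^2=\frac13-\frac14=\frac1{12}$, and $b^{\mathsf T}A^2c=\frac16-\frac18=\frac1{24}$. The method has order four.

We carry out the argument of §2 with explicit constants, for the blocks $\{1,5\},\{2,7\},\{3,6\},\{4,8\}$. Put

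$$
x=k_2-k_3,\qquad y=k_1-k_2-k_3+k_4,\qquad N^2=\|x\|^2+\tfrac23\|y\|^2,
$$

$$
z_1=k_5-k_1,\quad z_2=k_7-k_2,\quad z_3=k_6-k_3,\quad z_4=k_8-k_4,\qquad Z^2=\sum_{i=1}^4\|z_i\|^2 .
$$

The tableau gives

$$
\begin{aligned}
U_5-U_1&=-\tfrac12x+\tfrac12y,& U_7-U_2&=\tfrac14x-\tfrac12y+\tfrac12z_3,\\
U_6-U_3&=-\tfrac34x+\tfrac12z_1,& U_8-U_4&=\tfrac32x+\tfrac12y+z_2 .
\end{aligned}
$$

Regard these four differences as one vector in $H^4$. Its $z$-part has norm at most $Z$. Its $(x,y)$-part has squared norm

$$\tfrac{25}8\|x\|^2+\tfrac34\langle x,y\rangle+\tfrac34\|y\|^2\le\tfrac72\|x\|^2+\tfrac98\|y\|^2\le4N^2 .$$

Paired stages have equal nodes, so the Lipschitz condition gives $Z\le hL(2N+Z)$. For $hL\le\frac19$ this yields $Z\le N/4$.

Next put

$$\xi=z_2-z_3,\quad\zeta=z_4-z_1,\quad\eta=z_1-z_2-z_3+z_4,\quad\sigma=z_1+2z_2+2z_3+z_4 .$$

Expanding $M[k]=2\sum_{i>j}b_ia_{ij}\langle k_i,k_j\rangle-\|\sum_ib_ik_i\|^2$ gives

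$$
12M[k]=N^2+\Big(\langle x,\xi+2\zeta\rangle+\tfrac23\langle y,\eta\rangle\Big)
+\Big(\langle\xi,\zeta\rangle-\tfrac12\|\xi\|^2-\tfrac16\|\eta\|^2+\tfrac1{12}\|\sigma\|^2\Big).
$$

The coefficient vectors of $\xi,\zeta,\eta$ are orthogonal, so $\frac12\|\xi\|^2+\frac12\|\zeta\|^2+\frac14\|\eta\|^2\le Z^2$. By Cauchy–Schwarz, the first bracket is at least

$$-N\big(5\|\xi\|^2+5\|\zeta\|^2+\tfrac23\|\eta\|^2\big)^{1/2}\ge-\sqrt{10}\,NZ .$$

The second bracket is at least $-\|\xi\|^2-\frac12\|\zeta\|^2-\frac16\|\eta\|^2\ge-2Z^2$. Therefore

$$12M[k]\ge\Big(1-\frac{\sqrt{10}}4-\frac18\Big)N^2\ge0 .$$

With (2), this proves (ii). Adding unused stages to the four examples gives every $s\ge2p$, which completes (i). ∎

**Remark.** In (ii), for $u\ne0$, it suffices that $f$ be $L$-Lipschitz on the ball of radius $2\|u\|$ about the origin. Indeed, continuity and semiboundedness force $f(t,0)=0$. The absolute row sums in (1) are at most $3$, so induction gives $\|U_i\|\le\frac53\|u\|$. Since the norm does not increase, the same $h$ works for all later steps. In particular, the result covers semibounded discretizations with polynomial nonlinearities.

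## 5. Proof of Theorem 3

We construct a method of order $p$ with an admissible partition, allowing negative weights. Put $q=p-1$.

### Preliminaries

We recall some facts from [7, §II.2]. For a matrix $A$ and rooted trees $\tau$, define $\Phi(\bullet)=\mathbf 1$ and $\Phi([\tau_1,\dots,\tau_r])=\prod_iA\Phi(\tau_i)$.

* A method has order $r$ if and only if $b^{\mathsf T}\Phi(\tau)=1/\gamma(\tau)$ for $|\tau|\le r$, where $\gamma$ is the density.
* For smooth $f$, the coefficient of $h^j$ in the slope vector is a combination, with vector coefficients, of the $\Phi(\tau)$ with $|\tau|=j$.
* If $\sigma\circ\tau$ is obtained by attaching $\tau$ to the root of $\sigma$, then $\Phi(\sigma\circ\tau)=\Phi(\sigma)\,A\Phi(\tau)$ and $\gamma(\sigma\circ\tau)=\gamma(\sigma)\gamma(\tau)(|\sigma|+|\tau|)/|\sigma|$.

Consequently a method of order $2q$ satisfies the pseudo-symplecticity relations (compare [2])

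$$
\Phi(\sigma)^{\mathsf T}M\Phi(\tau)=\frac1{\gamma(\sigma\circ\tau)}+\frac1{\gamma(\tau\circ\sigma)}-\frac1{\gamma(\sigma)\gamma(\tau)}=0
\qquad(|\sigma|,|\tau|\le q).
\tag{10}
$$

Let $(\hat A,\hat b)$ be Euler extrapolation with $1,2,\dots,2q$ substeps, keeping all stages separate. It is explicit, has order $2q$ [7, §II.9], and has $m=q(2q+1)$ stages. The stages in the run with $n$ substeps have weight $\frac1n\prod_{l\ne n}\frac n{n-l}$, so no weight is zero.

### A forward step and a backward step

Define

$$
A_0=\begin{pmatrix}\hat A&0\\ \mathbf 1\hat b^{\mathsf T}&-\hat A\end{pmatrix},\qquad
A_1=\begin{pmatrix}-\hat A&\mathbf 1\hat b^{\mathsf T}\\0&\hat A\end{pmatrix},\qquad
b_0=\frac12\begin{pmatrix}\hat b\\ \hat b\end{pmatrix},\qquad B_0=\operatorname{diag}(b_0).
$$

The stages of $A_0$ perform a step of size $h$ followed by a step of size $-h$. The second step returns to $u+O(h^{2q+1})$. Hence $A_0$ has order $2q$ with each of the weight vectors $(\hat b,0)$, $(0,\hat b)$ and $b_0$.

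Let $V_0\subset\mathbb R^{2m}$ be spanned by the vectors $\Phi(\tau)$ of $A_0$ with $|\tau|\le q$, and let $P$ be the orthogonal projector onto $V_0$. Every $v=(v_1,v_2)\in V_0$ satisfies $\hat b^{\mathsf T}v_1=\hat b^{\mathsf T}v_2=b_0^{\mathsf T}v$. Together with (10), this gives

$$
(A_0+A_1-\mathbf 1b_0^{\mathsf T})v=0,\qquad
P(B_0A_0+A_0^{\mathsf T}B_0-b_0b_0^{\mathsf T})v=0\qquad(v\in V_0).
\tag{11}
$$

### The method

For a parameter $\kappa>0$, put

$$
G=B_0^{-1}A_1^{\mathsf T}B_0,\qquad X=(A_0-G)P+\kappa B_0^{-1}(I-P),
$$

$$
A=\begin{pmatrix}A_0&0\\X&G\end{pmatrix},\qquad b=\begin{pmatrix}0\\b_0\end{pmatrix}.
$$

The matrix $G$ is block lower triangular with two strictly upper triangular diagonal blocks. Reversing the order of the stages within each of these two blocks makes $A$ strictly lower triangular. So the method is explicit, with $4m=4(p-1)(2p-1)$ stages.

**Order.** Let $Y,Y'$ be the two halves of the stage vector, and let $K,K'$ be the corresponding slopes. For smooth $f$, the definition of $V_0$ gives $(I-P)K=O(h^{q+1})$. Moreover

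$$Y'-Y=G(K'-K)+(\kappa B_0^{-1}+G-A_0)(I-P)K,$$

and $|K'-K|\le Ch|Y'-Y|$. It follows that $Y'-Y=O(h^{q+1})$ and $K'-K=O(h^{q+2})$. Thus $u_+$ differs by $O(h^{q+2})$ from the result of $(A_0,b_0)$, whose order is $2q\ge q+1$. The method has order $q+1=p$.

**Admissibility.** Pair corresponding stages in the two halves, so that $W=\{(x,x):x\in\mathbb R^{2m}\}$. We have

$$
M=\begin{pmatrix}0&X^{\mathsf T}B_0\\B_0X&S\end{pmatrix},\qquad S=B_0G+G^{\mathsf T}B_0-b_0b_0^{\mathsf T}.
$$

Let $v\in V_0$. Then $(X+G)v=A_0v$, so $A(v,v)=(A_0v,A_0v)\in W$. Using $G^{\mathsf T}B_0=B_0A_1$ and (11),

$$
\begin{aligned}
(B_0X+S)v&=B_0(A_0+A_1-\mathbf 1b_0^{\mathsf T})v=0,\\
X^{\mathsf T}B_0v&=P(A_0^{\mathsf T}B_0-B_0A_1)v=P(A_0^{\mathsf T}B_0+B_0A_0-b_0b_0^{\mathsf T})v=0 .
\end{aligned}
$$

Hence $M(v,v)=0$.

A general element of $W$ is $w=(v+x,v+x)$ with $v\in V_0$ and $x\perp V_0$. For it,

$$w^{\mathsf T}Mw=2\kappa|x|^2+x^{\mathsf T}Sx .$$

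The matrix $S$ does not depend on $\kappa$. For $2\kappa>\|S\|$, this form is nonnegative and vanishes only when $x=0$. So the partition is admissible, and §2 completes the proof. ∎

## 6. Proof of Theorem 4

We construct an implicit method whose energy loss is bounded below by a fixed power of $h$. We then approximate it to higher accuracy by fixed-point iteration.

### The method

Let $(\Gamma,b,c)$ be the Gauss method with $2p$ stages. It satisfies $b>0$ and $B\Gamma+\Gamma^{\mathsf T}B=bb^{\mathsf T}$. It also satisfies $(\Gamma\pi(c))_i=\int_0^{c_i}\pi$ for polynomials $\pi$ of degree less than $2p$ [8, §§IV.5, IV.12].

Let $E$ be the projector with kernel $\{\pi(c):\deg\pi<p\}$ that is orthogonal for the inner product $x^{\mathsf T}By$. Put $A=\Gamma+E$. The implicit method $(A,b)$ has stage order at least $p$ and quadrature order $4p$, hence order $p$ [8, §IV.5]. Its matrix $M$ equals $2E^{\mathsf T}BE$.

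Define the explicit method by $U_i^{(0)}=u$ and

$$
U_i^{(l+1)}=u+h\sum_ja_{ij}f\big(U_j^{(l)}\big)\quad(0\le l\le4p-2),\qquad
u_+=u+h\sum_ib_if\big(U_i^{(4p-1)}\big).
$$

It has $8p^2$ stages. Fix $f$ and $u$. Constants below may depend on $f,u,p$, but not on $h$.

For small $h$, the iteration is a contraction near $(u,\dots,u)$ with factor $O(h)$. Let $U$ be its fixed point, let $k_i=hf(U_i)$, and let $u_*=u+\sum_ib_ik_i$. Then $U^{(l)}-U=O(h^{l+1})$, so

$$
u_+-u_*=O(h^{4p+1}).
\tag{12}
$$

In particular, the explicit method has order $p$.

### The energy loss

If $f(u)=0$, then $u_+=u$. Assume $f(u)\ne0$ and put $w=Ek$. By (2),

$$
D:=\|u\|^2-\|u_*\|^2=-2\sum_ib_i\langle U_i,k_i\rangle+2\sum_ib_i\|w_i\|^2 .
$$

Every term on the right is nonnegative, and $D\le1$ for small $h$. Hence $|\langle U_i,k_i\rangle|\le CD$ and $\|w_i\|\le C\sqrt D$.

Write $k_i=\pi(c_i)+w_i$, where $\pi$ is an $H$-valued polynomial of degree less than $p$. Put $Q(t)=u+\int_0^t\pi$. Then $U_i=Q(c_i)+(Aw)_i$, so

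$$
|\langle Q(c_i),Q'(c_i)\rangle|=|\langle U_i-(Aw)_i,\ k_i-w_i\rangle|\le C\sqrt D .
$$

The polynomial $\langle Q,Q'\rangle$ has degree at most $2p-1$, and there are $2p$ distinct nodes. All its coefficients are therefore bounded by $C\sqrt D$. Integrating, for $T\ge1$ and $|t|\le T$,

$$\|Q(t)\|^2\le\|u\|^2+C\sqrt D\,T^{2p}.$$

Take any $T\ge1$ with $\sqrt D\,T^{2p}\le1$. The polynomial $t\mapsto Q(Tt)$ is bounded by a constant on $[-1,1]$, so its coefficients are bounded, by Lagrange interpolation. The coefficient of $t^j$ in $Q$ thus has norm at most $CT^{-j}$, and

$$\|k_i\|\le\|Q'(c_i)\|+\|w_i\|\le C\big(T^{-1}+\sqrt D\big).$$

Choose $T=D^{-1/(4p)}$, or let $T\to\infty$ if $D=0$. This gives $\|k_i\|\le CD^{1/(4p)}$.

Since $k_i=hf(u)+O(h^2)$ and $f(u)\ne0$, there is $\delta>0$ such that $D\ge\delta h^{4p}$ for small $h$. By (12),

$$\|u_+\|^2\le\|u\|^2-\delta h^{4p}+Ch^{4p+1}<\|u\|^2$$

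for all sufficiently small $h>0$. ∎

## 7. Scope

The results concern inner-product norms. We do not claim that the constant $1/9$, or the stage counts in Theorems 3 and 4, are optimal. The test fields behind the order barrier are nonlinear. For linear time-dependent problems, our results give order four in the semibounded case and every order in the skew-symmetric case, but no upper bound on the order.
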